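\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\begin{center}
{\LARGE\textbf{\textsf{The Semicircle Law and Strong Convergence for Matrices\\[0.2cm]
Generated by Mixing Algebraic $\Z^2$-Actions}}}
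\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
\noindent\textbf{Abstract.}
We study matrices with entries $f(T^{(i,j)}x)$, where $T$ is a mixing action of $\Z^2$ by automorphisms of a compact abelian group and $x$ is Haar distributed. Such arrays may have zero entropy and need not be mixing of order three. For every such action and every centered $f\in L^2$, we show that the symmetrized matrices almost surely have the same limiting spectral distribution as Gaussian matrices with the same covariances. For regular $f$ the extreme eigenvalues converge to the endpoints of its support. If the entries are also uncorrelated, we obtain strong convergence to a free circular system. Examples include the matrices $\cos(2\pi 2^i3^jx)$ for almost every real $x$, commuting toral automorphisms and Ledrappier's three-dot system.
\end{abstract}

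\section{Introduction}

Wigner \cite{Wigner} introduced random matrices as models for complicated deterministic systems. His semicircle law concerns the empirical spectral distribution (ESD)
\[
\sigma_n=\frac1n\sum_{i=1}^n\delta_{\lambda_i}
\]
of a symmetric $n\times n$ matrix with eigenvalues $\lambda_1\le\dots\le\lambda_n$. If the entries on and above the diagonal are independent, centered and of variance $1/n$, then under mild moment assumptions $\sigma_n$ converges to the distribution with density $\frac1{2\pi}\sqrt{4-t^2}$ on $[-2,2]$, and the extreme eigenvalues converge to $\pm2$ (see \cite{AGZ}). The analogue of the second statement for polynomials in several matrices is called \emph{strong convergence}. It goes back to Haagerup and Thorbj{\o}rnsen \cite{HT}.

Adhikari, Lemm and Yau \cite{ALY} asked whether such laws persist when the entries are sampled along the orbits of an ergodic dynamical system. Since a matrix has two indices, a natural form of this question takes two commuting transformations $T_1,T_2$, a single random point $x$ and the entries $f(T_1^iT_2^jx)$. In this paper we settle it, for the ESD and for the extreme eigenvalues, for all mixing actions of $\Z^2$ by automorphisms of compact abelian groups (Theorem~\ref{thm:main}). No rate of mixing is assumed, and mixing cannot be weakened to ergodicity. The best known members of this class are Furstenberg's $\times2,\times3$ system and Ledrappier's system \cite{Ledrappier}. In the first, one real number determines the whole matrix. In the second, $2n-1$ coin tosses do, and each entry of the infinite array is the product of two entries arbitrarily far away.

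Matrices filled with a stationary random field have been studied under several hypotheses. For Gaussian fields see \cite{CHS}. The limit of the ESD agrees with the Gaussian one for functions of an i.i.d.\ field \cite{BMP} and for martingale difference fields \cite{MPP}. Recently, Banna, Dabo and Merlev\`ede \cite{BDM} compared the entire spectrum with the Gaussian one for causal functions of an i.i.d.\ field with exponentially decaying coupling coefficients. Non-trivial fields of these kinds have positive entropy, whereas all examples in Section~\ref{sec:examples} have entropy zero. The local laws of \cite{EKS} require functions of separated groups of entries to be almost uncorrelated, which fails for Ledrappier's system.

On the dynamical side, \cite{ALY} and \cite{ChenLi} treat matrices whose rows are orbits of the skew-shift with random starting points. Adhikari and Lemm \cite{AL} prove a local law and bulk universality for matrices filled with one orbit of the doubling map, by reducing to a logarithmic range of dependence. No such reduction is available for our arrays.

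Our proof is based on a count of vanishing sums of characters. Schmidt and Ward \cite{SW} related such sums to $S$-unit equations, and proved that on connected groups mixing implies mixing of all orders. Cohen and Conze combined these sums with the method of cumulants to obtain central limit theorems. They treat connected groups in \cite{CC1} and, building on \cite{ABB}, certain disconnected groups in \cite{CC2}. For the extreme eigenvalues we have to handle sums with $w\gg\log n$ terms. The bounds of \cite{ESS,AV} for unit equations in characteristic zero exceed $e^{w^4}$, which is too large for this purpose. In positive characteristic there can be infinitely many solutions (see \cite{DM}). We only count solutions in a box of side $n$, and obtain the bound $(n^\theta e^{K\log^2w})^{w-1}$ for every $\theta>0$ and in every characteristic. The argument is elementary and follows the tradition of gap principles in Diophantine approximation. We then insert this bound into the cumulant interpolation of Brailovskaya and van Handel \cite{BvH}.

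Section~\ref{sec:results} contains the definitions and the main results. In Section~\ref{sec:examples} we apply them to three families of actions. The proofs are given in Section~\ref{sec:proof}.

Two questions remain outside the scope of our method. We prove nothing about local eigenvalue statistics, whose extension to wider classes of systems is posed as a problem in \cite{AL}. Also, our statements hold for almost every $x$ and do not identify any particular $x$.

\section{Statement of Main Results}\label{sec:results}

We write $[n]=\{1,\dots,n\}$. For $n\times n$ matrices, $\tr=\frac1n\Tr$ is the normalized trace and $\norm{\cdot}$ the operator norm.

Let $X$ be a compact metrizable abelian group with Haar probability measure $\Prob$. An \emph{algebraic $\Z^2$-action} is a homomorphism $v\mapsto T^v$ from $\Z^2$ to the continuous automorphisms of $X$. We write the dual group $\widehat X$ additively and denote by $\chi_c$ the character corresponding to $c\in\widehat X$. Put
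\[
R=\Z[u_1^{\pm1},u_2^{\pm1}],\qquad u^{(i,j)}=u_1^iu_2^j .
\]
The rule $\chi_{u^vc}=\chi_c\circ T^v$ makes $\widehat X$ an $R$-module, and every countable $R$-module arises in this way. By orthogonality of characters, $T$ is mixing if and only if
\begin{equation}\label{eq:mixing}
u^vc\ne c\qquad\text{for all } v\in\Z^2\setminus\{0\},\ c\in\widehat X\setminus\{0\}.
\end{equation}
We refer to \cite{Schmidt} for this background.

\begin{definition}
An \emph{observable} is a real-valued $f\in L^2(X)$ with $\E f=0$.
\begin{enumerate}[i)]
\item It is \emph{regular} if $\norm f_A:=\sum_c|\hat f(c)|<\infty$ and $\hat f$ is supported in a finitely generated submodule of $\widehat X$.
\item A family $f_1,\dots,f_r$ of observables is \emph{white} if the functions $f_a\circ T^v$, where $a\in[r]$ and $v\in\Z^2$, are orthonormal.
\end{enumerate}
\end{definition}

Centered real trigonometric polynomials are always regular. In all our examples $\widehat X$ is itself finitely generated over $R$, so regularity just means absolute convergence of the Fourier series.

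\begin{definition}
For an observable $f$ we define the $n\times n$ matrices
\[
Y_n(f)=\frac1{\sqrt n}\Big(f(T^{(i,j)}x)\Big)_{i,j\in[n]},\qquad
W_n(f)=\frac{Y_n(f)+Y_n(f)^{\top}}{\sqrt2}.
\]
Let $\Gamma$ be a centered Gaussian process on the real space $L^2(X)$ with $\E\Gamma(f)\Gamma(f')=\E ff'$. The \emph{Gaussian counterparts} $G_n(f)$ and $W_n^{\Gamma}(f)$ are obtained by replacing $f(T^vx)$ with $\Gamma(f\circ T^v)$.
\end{definition}

A \emph{$*$-polynomial} is a complex polynomial in non-commuting variables and their adjoints. Let $z=(z_1,\dots,z_r)$ be a free circular system of variance one in a $C^*$-algebra with faithful trace $\tau$. A sequence of $r$-tuples of matrices $Y_n$ \emph{converges strongly} to $z$ if
\[
\tr P(Y_n)\to\tau(P(z))\quad\text{and}\quad\norm{P(Y_n)}\to\norm{P(z)}
\]
for every $*$-polynomial $P$.

\begin{theorem}\label{thm:main}
Let $T$ be a mixing algebraic $\Z^2$-action.
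\begin{enumerate}
\item For every observable $f$, the ESD of $W_n(f)$ almost surely converges weakly to a deterministic measure $\mu_f$. The ESD of $W_n^\Gamma(f)$ converges to the same measure in probability. If $f$ is white, then $\mu_f$ is the semicircle distribution.
\item If $f$ is regular, then $\mu_f$ has compact support. Almost surely, the smallest and the largest eigenvalue of $W_n(f)$ converge to the minimum and the maximum of this support.
\item If $f_1,\dots,f_r$ is a white family of regular observables, then almost surely the tuples $(Y_n(f_1),\dots,Y_n(f_r))$ converge strongly to a free circular system.
\end{enumerate}
\end{theorem}

\begin{remark}
By statement 1, $\mu_f$ depends only on the covariances $\E[f\cdot f\circ T^v]$. The Gaussian limits are described in \cite{CHS}.

The theorem fails for ergodic actions. Let $X=\{\pm1\}^\Z\times\{\pm1\}^\Z$, and let $T^{(i,j)}$ shift the first sequence by $i$ and the second by $j$. This action is ergodic, and $f(x,x')=x_0x'_0$ is regular and white. However, $Y_n(f)$ has rank one.
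\end{remark}

\begin{corollary}
Let $T$ be mixing and let $f$ be regular and white. Then almost surely the ESD of $Y_n(f)Y_n(f)^\top$ converges to the Marchenko--Pastur distribution on $[0,4]$, and $\norm{Y_n(f)}\to2$.
\end{corollary}
\begin{proof}
Apply statement 3 to the powers of $zz^*$.
\end{proof}

We derive Theorem~\ref{thm:main} from a comparison principle, which also allows triangular, rectangular or banded patterns.

\begin{theorem}\label{thm:comparison}
Let $T$ be mixing and let $f_1,\dots,f_r$ be regular. Multiply $Y_n(f_a)$ and $G_n(f_a)$ entrywise by the same deterministic weights $b_{n,a}(i,j)\in[-1,1]$, and call the resulting $r$-tuples $Y_n=(Y_{n,a})_a$ and $G_n=(G_{n,a})_a$. Then for every $*$-polynomial $P$:
\begin{enumerate}[i)]
\item $\tr P(Y_n)-\E\tr P(G_n)\to0$ almost surely.
\item If $\Prob(\norm{P(G_n)}>\lambda)\to0$ for some $\lambda\ge0$, then $\limsup_n\norm{P(Y_n)}\le\lambda$ almost surely.
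\end{enumerate}
\end{theorem}

\section{Examples}\label{sec:examples}

\subsection{Multiplication by Two Integers}

\begin{theorem}
Let $p,q\ge2$ be multiplicatively independent integers and let $x$ be uniformly distributed on $\R/\Z$. Then statement 1 of Theorem~\ref{thm:main} holds for the array $f(p^iq^jx)$ for every centered real $f\in L^2(\R/\Z)$. Statement 2 holds if the Fourier series of $f$ converges absolutely. Moreover, for almost every $x$ the matrices
\[
\sqrt{2/n}\,\big(\cos(2\pi p^iq^jx)\big)_{i,j\in[n]}\quad\text{and}\quad
\sqrt{2/n}\,\big(\sin(2\pi p^iq^jx)\big)_{i,j\in[n]}
\]
converge strongly to a free circular pair.
\end{theorem}
\begin{proof}
Take $\widehat X=\Z[1/pq]$, with $u_1$ and $u_2$ acting as multiplication by $p$ and $q$. This module is generated by $1$ and satisfies \eqref{eq:mixing}. The inclusion $\Z\subset\widehat X$ induces a measure preserving map $X\to\R/\Z$, which carries $T^{(i,j)}$ to multiplication by $p^iq^j$ for $i,j\ge0$. The pair $\sqrt2\operatorname{Re}\chi_1$, $\sqrt2\operatorname{Im}\chi_1$ is white because the numbers $\pm p^iq^j$ are distinct.
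\end{proof}

\subsection{Commuting Toral Automorphisms}

Let $A_1,A_2\in \mathrm{GL}_d(\Z)$ commute. Suppose that no $A_1^iA_2^j$ with $(i,j)\neq(0,0)$ has a root of unity as an eigenvalue. Then the induced action on $\R^d/\Z^d$ satisfies \eqref{eq:mixing}, and every smooth observable is regular. Hence Theorem~\ref{thm:main} applies to the arrays $f(A_1^iA_2^jx)$. The matrices $A_1,A_2$ need not be hyperbolic or diagonalizable.

\subsection{Ledrappier's System}

Let $X$ be the group of all $x\in\F_2^{\Z^2}$ with $x(i,j+1)=x(i,j)+x(i+1,j)$ for all $i,j$, and let $T$ be the shift. Iterating the relation gives
\[
x(i,j+2^m)=x(i,j)+x(i+2^m,j)\qquad\text{for all }m\ge0,
\]
so this action is not mixing of order three \cite{Ledrappier}.

\begin{theorem}
Let $\eps_1,\eps_2,\dots$ be independent fair bits. Let $L_n$ be the symmetric $n\times n$ sign matrix with
\[
L_n(i,j)=(-1)^{\sum_{l=0}^{j-1}\binom{j-1}{l}\eps_{i+l}}\qquad\text{for }i\le j.
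\]
Then almost surely the ESD of $L_n/\sqrt n$ converges to the semicircle distribution, and its extreme eigenvalues converge to $\pm2$.
\end{theorem}
\begin{proof}
Here $\widehat X=\F_2[t,t^{-1},(1+t)^{-1}]$ with $u_1=t$ and $u_2=1+t$, so \eqref{eq:mixing} holds. The character $f(x)=(-1)^{x(0,0)}$ is white, and the bits $\eps_i=x(i,1)$ are independent and fair. Use the weights $1$, $\frac12$ and $0$ above, on and below the diagonal. Then $Y_n+Y_n^\top=L_n/\sqrt n$, while $G_n+G_n^\top$ is a Gaussian Wigner matrix. The expected moments of the latter converge to those of the semicircle distribution, and its norm converges to $2$ in probability \cite{AGZ}. Now apply Theorem~\ref{thm:comparison}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:comparison}}\label{sec:proof}

Fix regular observables $f_1,\dots,f_r$ and a finitely generated submodule $M\subset\widehat X$ that supports their Fourier transforms. Write
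\[
\xi_a(v)=f_a\circ T^v,\qquad g_a(v)=\Gamma(f_a\circ T^v).
\]
By \eqref{eq:mixing}, for nonzero $c,c'$ there is at most one $v$ with $c+u^vc'=0$. Hence
\begin{equation}\label{eq:cov}
\sum_{v\in\Z^2}|\E\,\xi_a(0)\xi_{a'}(v)|\le\norm{f_a}_A\norm{f_{a'}}_A .
\end{equation}

A \emph{shape} of length $w$ is a tuple $(v_1,\dots,v_w)\in(\Z^2)^w$, taken up to simultaneous translation. We call it an \emph{$n$-shape} if it has a representative with all $v_j\in[n]^2$. Joint cumulants are denoted by $\kappa$. By stationarity the following quantity is well defined:
\[
S_w(n)=\max_{a_1,\dots,a_w}\ \sum_{\text{$n$-shapes }(v_1,\dots,v_w)}\big|\kappa\big(\xi_{a_1}(v_1),\dots,\xi_{a_w}(v_w)\big)\big| .
\]
Apart from \eqref{eq:cov}, the algebraic structure enters the proof of Theorem~\ref{thm:comparison} only through the next estimate.

\begin{theorem}\label{thm:cumulants}
For every $\theta\in(0,1)$ there is a constant $K$ such that
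\[
S_w(n)\le\big(n^\theta e^{K\log^2w}\big)^w\qquad\text{for all }w\ge2,\ n\ge1 .
\]
\end{theorem}

We prove it in the first subsection. The next two subsections treat moments of fixed and of growing order, and give the two parts of Theorem~\ref{thm:comparison}. The last one deduces Theorem~\ref{thm:main}.

\subsection{Combinatorics}

\begin{definition}
Let $N$ be an $R$-module and let $c_1,\dots,c_w\in N\setminus\{0\}$ be given \emph{coefficients}, where $w\geq2$. For a shape $(v_1,\dots,v_w)$ put $y_j=u^{v_j}c_j$. A set $D\subset[w]$ \emph{vanishes} if $\sum_{j\in D}y_j=0$. The shape is \emph{irreducible} if $[w]$ is the only non-empty vanishing set. We denote by $I_N(w,n)$ the maximal number of irreducible $n$-shapes over all choices of coefficients.
\end{definition}

We use two observations repeatedly.

\emph{Splitting.} Every vanishing set is a disjoint union of minimal non-empty vanishing sets, which we call \emph{blocks}. A block has at least two elements, and the restriction of the shape to it is irreducible.

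\emph{Merging.} Let $D_1,\dots,D_p$ be disjoint non-empty proper subsets of $[w]$, and put $\nu=\sum_i(|D_i|-1)$. Then at most $I_N(w-\nu,n)$ irreducible $n$-shapes have prescribed restrictions to $D_1,\dots,D_p$. To see this, replace the terms indexed by $D_i$ with their sum. This sum equals $u^{v_{\min D_i}}c'_i$, where $c_i'$ is determined by the prescribed restriction and is nonzero by irreducibility. We obtain an irreducible $n$-shape of length $w-\nu$, and it determines the original one.

Our first step is to pass from $M$ to fields with suitable absolute values. The use of prime filtrations for this purpose is standard \cite{SW,Schmidt}.

\begin{definition}
Let $F$ be a field. A homomorphism $\beta:\Z^2\to F^*$, $v\mapsto\beta^v$, is \emph{good} if there are absolute values $|\cdot|_1,|\cdot|_2$ on $F$ and a constant $A$ with the following properties.
\begin{enumerate}
\item[(G1)] The linear forms $\ell_s(v)=\log|\beta^v|_s$, $s=1,2$, are linearly independent over $\R$.
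\item[(G2)] Let $h,L\ge1$. Let $Q\in R$ have exponents in $[-h,h]^2$ and coefficients of absolute sum at most $L$. If $Q(\beta)\ne0$, then $|Q(\beta)|_s\ge(e^hL)^{-A}$ for $s=1,2$.
\end{enumerate}
We regard $F$ as an $R$-module via $\beta$.
\end{definition}

\begin{lemma}\label{lem:reduction}
There is a finite list of good homomorphisms, depending only on $M$, with the following property. For any $c_1,\dots,c_w\in M\setminus\{0\}$ there are a member $\beta:\Z^2\to F^*$ of the list, a non-empty $J\subset[w]$ and $\gamma_j\in F^*$, $j\in J$, such that for all $v_1,\dots,v_w\in\Z^2$
\[
\sum_{j\in[w]}u^{v_j}c_j=0\quad\Longrightarrow\quad\sum_{j\in J}\gamma_j\beta^{v_j}=0 .
\]
\end{lemma}

\begin{proof}
\underline{Step 1: Two sources of good homomorphisms.}
We claim that $\beta$ is good in each of the following cases:
\begin{enumerate}[a)]
\item $F$ is a number field and $\beta$ is injective.
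\item $F$ is a function field in one variable over its prime field $\Bbbk$, and no $\beta^v$ with $v\ne0$ is algebraic over $\Bbbk$.
\end{enumerate}
In case b) we use the places that are trivial on $\Bbbk$. Let $\mathcal S$ be the finite set consisting of the archimedean places and the places at which some $\beta^v$ is not a unit. The map $v\mapsto(\log|\beta^v|_s)_{s\in\mathcal S}$ is injective on $\Z^2$ and has discrete image. In case a) this follows from Dirichlet's $S$-unit theorem. In case b) it holds because valuations are integers and a transcendental element has a pole. So the map has real rank two, and two of the places satisfy (G1).

Further, $|Q(\beta)|_s\le Le^{Ch}$ for $s\in\mathcal S$, with $C$ depending only on $\beta$, and $|Q(\beta)|_s\le1$ for $s\notin\mathcal S$. The product formula gives (G2).

\underline{Step 2: A filtration.}
We construct submodules $M=M_0\supset M_1\supset\dots\supset M_e=0$. Suppose $M_i\ne0$ is given. Let $\pp$ be a minimal prime of its support, and let $K_i$ be the fraction field of $R/\pp$. By Nakayama's lemma $M_i\otimes_RK_i\ne0$, so there is a nonzero $R$-linear map $\varphi_i:M_i\to K_i$. Put $M_{i+1}=\ker\varphi_i$.

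The localization $(M_i)_\pp$ has finite length, and this length drops when we pass to $M_{i+1}$. We keep the same $\pp$ until it has left the support. Every prime we use is associated to some $M_i$, hence to $M$. Since $M$ has finitely many associated primes, the construction terminates. Each of them is the annihilator of a nonzero element of $M$. By \eqref{eq:mixing}, the homomorphism $\alpha:\Z^2\to K_i^*$, $\alpha^v=u^v\bmod\pp$, is therefore injective.

Given $c_1,\dots,c_w$, take the largest $i$ such that all $c_j$ lie in $M_i$, and apply $\varphi_i$. This proves the asserted implication with $\alpha$ in place of $\beta$, with $J=\{j:\varphi_i(c_j)\ne0\}$ and with $\gamma_j=\varphi_i(c_j)$.

\underline{Step 3: Specialization.}
The field $K_i$ is generated over its prime field $\Bbbk$ by the image of $\alpha$, and it is infinite. Suppose that $\alpha$ is of neither type a) nor type b). Then $K_i$ has transcendence degree two, or else it has transcendence degree one and $\alpha^v$ is algebraic over $\Bbbk$ for some primitive $v$. In both cases $\Z^2$ has a basis with images $\alpha_1,\alpha_2$ such that $K_i=F(\alpha_2)$ and $\alpha_2$ is transcendental over $F=\Bbbk(\alpha_1)$.

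If $\alpha_1$ is transcendental over $\Bbbk$, put $\beta_2=1+\alpha_1$. Otherwise $\Bbbk=\Q$, because $\alpha_1$ is not a root of unity. In this case let $\beta_2$ be a rational prime such that $\alpha_1$ is a unit at all places above it. Let $\beta^v\in F^*$ be the value of the rational function $\alpha^v$ at $\alpha_2=\beta_2$. Then $\beta$ is of type b) or a), respectively.

Expand $\sum_{j\in J}\gamma_j\alpha^{v_j}=0$ in powers of $\alpha_2-\beta_2$. The lowest order gives a relation $\sum_{j\in J'}\gamma'_j\beta^{v_j}=0$. Here $J'$ consists of those $j$ for which $\gamma_j$ has minimal order, and $\gamma'_j\in F^*$ is the leading coefficient of $\gamma_j$. Neither depends on the $v_j$.
\end{proof}

The next lemma turns a sum that almost vanishes into one that vanishes, at the price of changing the coefficients. A \emph{square of side $h$} is a translate of $[h]^2$ in $\Z^2$.

\begin{lemma}\label{lem:exact}
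Let $\beta$ be good. There is a constant $A_1\ge1$ such that the following holds. Let $s\in\{1,2\}$ and $\gamma_1,\dots,\gamma_m\in F^*$, and let $B_1,\dots,B_m$ be squares of side $h$. Then there are $\gamma'_1,\dots,\gamma'_m\in F^*$ such that every $(v_j)_j\in B_1\times\dots\times B_m$ with
\begin{equation}\label{eq:almost}
\Big|\sum_{j}\gamma_j\beta^{v_j}\Big|_s\le e^{-A_1m^2h}\min_j|\gamma_j\beta^{v_j}|_s
\end{equation}
satisfies $\sum_j\gamma_j'\beta^{v_j}=0$.
\end{lemma}

\begin{proof}
Absorbing translations into the coefficients, we may assume $B_j=[h]^2$ for all $j$. Then $|\beta^{v_j}|_s\le e^{Ch}$ with $C\ge0$ depending only on $\beta$. We may also assume that \eqref{eq:almost} has a solution.

Among the vectors $(\beta^{v_j})_j\in F^m$ arising from solutions, choose a basis $z^{(1)},\dots,z^{(p)}$ of their span. Choose $p$ columns with a nonzero minor $\Delta$. By (G2),
\[
|\Delta|_s\ge(e^{mh}m!)^{-A}.
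\]
Let $\delta\in F^m$ be the vector supported on these columns that solves
\[
\sum_j\delta_jz^{(i)}_j=\sum_j\gamma_jz_j^{(i)},\qquad i\in[p].
\]
Each right-hand side has absolute value at most $e^{Ch-A_1m^2h}\min_j|\gamma_j|_s$. By Cramer's rule,
\[
\max_j|\delta_j|_s\le(m!)^{A+1}e^{(A+C)mh-A_1m^2h}\min_j|\gamma_j|_s<\min_j|\gamma_j|_s
\]
for $A_1=2A+C+2$. So all $\gamma_j'=\gamma_j-\delta_j$ are nonzero. The linear form with these coefficients vanishes on the basis, and hence on the span.
\end{proof}

We come to the central estimate. Order the terms of a vanishing sum by absolute value. If there is a large gap well before the end, the terms above the gap satisfy a shorter equation. If neither absolute value shows such a gap, almost all exponents are confined to much smaller squares.

\begin{lemma}\label{lem:field}
Let $\beta$ be good and $\theta\in(0,1)$. There is a constant $K$ such that for all $w\ge2$ and $n\ge1$
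\[
I_F(w,n)\le\Phi(w)^{w-1},\qquad\text{where }\Phi(w)=n^\theta e^{K\log^2w}.
\]
\end{lemma}

\begin{proof}
By (G1) there is $C_0\ge1$ with $\norm v_\infty\le C_0\max_s|\ell_s(v)|$ for all $v\in\R^2$. Put
\[
\rho=\frac\theta{80},\qquad q=w^{\lceil4/\theta\rceil},\qquad H=\frac n{2C_0wq},\qquad h=\Big\lfloor\frac H{2A_1w^2}\Big\rfloor .
\]
There is a constant $K_0$, depending only on $\beta$ and $\theta$, such that $n\ge w^{K_0}$ implies
\begin{equation}\label{eq:parameters}
n\ge q,\qquad h\ge1,\qquad\lceil n/h\rceil\le w^{K_0},\qquad we^{-H}\le e^{-H/2}\le e^{-A_1w^2h}.
\end{equation}
Choose $K$ with $K\log2\ge2K_0+2$ and $K\rho/2\ge2K_0+4$.

There are at most $(2n)^{2(w-1)}$ $n$-shapes of length $w$, which proves the claim for $n<w^{K_0}$. For $n\ge w^{K_0}$ we use induction on $w+n$. Fix coefficients $\gamma_1,\dots,\gamma_w$. For each irreducible $n$-shape fix a representative in $([n]^2)^w$, and put
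\[
t_s(j)=\log|y_j|_s=\log|\gamma_j|_s+\ell_s(v_j).
\]
Call a non-empty $D\subset[w]$ a \emph{head} for $s$ if $|D|\le(1-\rho)w$ and $t_s(i)>t_s(j)+H$ for all $i\in D$ and $j\notin D$. We show that each of the following two cases contributes at most $\frac12\Phi(w)^{w-1}$ shapes.

\underline{Case 1: There is no head for either $s$.}
For each $s$, list the $t_s(j)$ in decreasing order. Discard the indices that follow the first gap larger than $H$, if there is such a gap. Since there is no head, fewer than $\rho w$ indices are discarded. Let $E$ be the set of indices discarded for some $s$. Then $|E|<2\rho w$, and
\[
|t_s(i)-t_s(j)|\le wH\qquad\text{for }i,j\notin E,\ s=1,2 .
\]
There are at most $(w+1)^{2\rho w}\le q^{2\rho w}$ choices for $E$. Fix $E$ and an index $j_0\notin E$, and translate so that $v_{j_0}=0$.

For $j\notin E$, the point $v_j$ lies within sup-distance $C_0wH=n/(2q)$ of a point of $\R^2$ determined by $\gamma_j/\gamma_{j_0}$. So it lies in a known square of side
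\[
n'=\lfloor n/q\rfloor+1\le2n/q<n .
\]
For $j\in E$ we have $v_j\in(-n,n)^2$, and this range is covered by $(2q)^2\le q^4$ squares of side $n'$. Hence there are at most $q^{8\rho w}$ choices of squares. Once they are fixed, we absorb their positions into the coefficients and are left with at most $I_F(w,n')$ shapes.

Use the induction hypothesis, $2/q\le q^{-1/2}$ and $w-1\ge w/2$. The contribution of this case is at most
\[
q^{10\rho w}(2/q)^{\theta(w-1)}\Phi(w)^{w-1}\le q^{\theta w/8-\theta w/4}\,\Phi(w)^{w-1}\le\tfrac12\Phi(w)^{w-1}.
\]

\underline{Case 2: There is a head $D$ for some $s$.}
Let $m=|D|$. Since $[w]$ vanishes, \eqref{eq:parameters} gives
\[
\Big|\sum_{j\in D}y_j\Big|_s=\Big|\sum_{j\notin D}y_j\Big|_s\le we^{-H}\min_{j\in D}|y_j|_s\le e^{-A_1m^2h}\min_{j\in D}|y_j|_s .
\]
In particular $m\ge2$. Cover $[n]^2$ by at most $w^{2K_0}$ squares of side $h$. Fix $s$, the set $D$, and for each $j\in D$ a square containing $v_j$. Lemma~\ref{lem:exact} provides coefficients $\gamma'$, depending only on these choices, with respect to which $D$ vanishes. Split $D$ into blocks $D_1,\dots,D_p$ with respect to $\gamma'$, and fix this partition as well. For given $m$, the number of choices made so far is at most
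\[
2\cdot w^m\cdot w^{2K_0m}\cdot w^m\le w^{(2K_0+3)m}.
\]

Put $\nu=\sum_i(|D_i|-1)$, so that $\nu\ge m/2$. From $|D_i|\le(1-\rho)w$ we get $\log^2|D_i|\le\log^2w-\rho\log w$. By the induction hypothesis for the coefficients $\gamma'$, the restrictions of the shape to the blocks can be chosen in at most
\[
\prod_i\Phi(|D_i|)^{|D_i|-1}\le\big(w^{-K\rho}\Phi(w)\big)^\nu
\]
ways. Now merge the $D_i$ with respect to the original coefficients $\gamma$. Each choice extends to at most $I_F(w-\nu,n)\le\Phi(w)^{w-\nu-1}$ irreducible shapes. The contribution of this case is therefore at most
\[
\Phi(w)^{w-1}\sum_{m\ge2}w^{(2K_0+3-K\rho/2)m}\le\Phi(w)^{w-1}\sum_{m\ge2}2^{-m}=\tfrac12\Phi(w)^{w-1}.\qedhere
\]
\end{proof}

From now on, $K$ in the definition of $\Phi$ is large enough for all homomorphisms in the list of Lemma~\ref{lem:reduction}.

\begin{lemma}\label{lem:module}
We have $I_M(w,n)\le(2w^2\Phi(w))^{w-1}$ for all $w\ge2$ and $n\geq1$.
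\end{lemma}
\begin{proof}
Given the coefficients, take $\beta$, $J$ and $\gamma$ from Lemma~\ref{lem:reduction}. For each irreducible shape, $J$ vanishes with respect to $\gamma$, so it contains a block $D$ with respect to $\gamma$. If $|D|=m$, there are at most $w^m\le w^{2(m-1)}$ choices for $D$ and at most $\Phi(w)^{m-1}$ choices for the restriction of the shape to $D$. If $D\ne[w]$, we merge $D$ in $M$. With the convention $I_M(1,n)=1$ this yields
\[
I_M(w,n)\le\sum_{m=2}^w\big(w^2\Phi(w)\big)^{m-1}I_M(w-m+1,n).
\]
The claim follows by induction, since $\sum_{m\ge2}2^{-(m-1)}=1$.
\end{proof}

A cumulant can be nonzero for a shape that is not irreducible, because vanishing sets may overlap. Call a shape \emph{connected} if for every non-empty proper $U\subset[w]$ there is a vanishing set $D$ such that $D\cap U$ does not vanish.

\begin{lemma}\label{lem:connected}
For any $c_1,\dots,c_w\in M\setminus\{0\}$, the number of connected $n$-shapes is at most
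\[
e^{12w\log^2w}\big(2w^2\Phi(w)\big)^{w-1}.
\]
\end{lemma}
\begin{proof}
We reveal a connected shape in rounds. Before each round we have a partition $\mathcal U$ of $[w]$, and we know the restriction of the shape to each part. Initially all parts are singletons.

Suppose $|\mathcal U|\ge2$. For each $U\in\mathcal U$ choose a vanishing set $D_U$ such that $D_U\cap U$ does not vanish. For $\eps\in\{0,1\}^{\mathcal U}$ put
\[
\omega=\sum_U\eps_U\mathbf 1_{D_U}\in\{0,\dots,w\}^w,\qquad y_U=\sum_{j\in U}\omega_jy_j .
\]
Then $\sum_Uy_U=0$. Flipping $\eps_U$ changes $y_U$, so $y_U\neq0$ for at least half of all $\eps$. Hence we can choose $\eps$ such that $y_U\ne0$ for at least half of the parts.

We have $y_U=u^{v_{\min U}}c_U$, where $c_U$ is determined by $\omega$ and the known restrictions. Split the parts with $y_U\neq0$ into blocks for the relation $\sum y_U=0$. For a block of $m$ parts, the points $v_{\min U}$ form one of at most $I_M(m,n)$ shapes. We reveal these shapes and unite the parts within each block. This ends the round.

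Each round reduces the number of parts by at least a quarter. So a single part remains after at most $4\log w$ rounds, and then the shape is known. In one round there are at most $(w+1)^ww^w\le w^{3w}$ choices for $\omega$ and the new partition. This gives at most $e^{12w\log^2w}$ choices in total. Finally, the numbers $m-1$ add up to $w-1$ over all blocks of all rounds, so Lemma~\ref{lem:module} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cumulants}]
Fix nonzero $c_1,\dots,c_w\in M$. For $D\subset[w]$, the moment $\E\prod_{j\in D}\chi_{y_j}$ equals $1$ if $D$ vanishes and $0$ otherwise. The formula for cumulants in terms of moments gives
\[
|\kappa(\chi_{y_1},\dots,\chi_{y_w})|\le\sum_\pi(|\pi|-1)!\le w^w,
\]
where $\pi$ runs over the partitions of $[w]$.

Suppose the shape is not connected. Then there is a non-empty proper $U$ such that a set $D$ vanishes if and only if both $D\cap U$ and $D\setminus U$ do. So the above moments are the same as if $(\chi_{y_j})_{j\in U}$ and $(\chi_{y_j})_{j\notin U}$ were independent, and the cumulant is zero.

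Expand the observables into their Fourier series and apply Lemma~\ref{lem:connected}. We obtain
\[
S_w(n)\le\big(w\max_a\norm{f_a}_A\big)^w\,e^{12w\log^2w}\big(2w^2\Phi(w)\big)^{w-1}.
\]
This has the required form after enlarging $K$.
\end{proof}

\subsection{Convergence of Moments of Fixed Order}\label{sec:fixed}

\begin{proof}[Proof of Theorem~\ref{thm:comparison} i)]
It suffices to treat a monomial $P$ of degree $k\ge1$. With $i_{k+1}=i_1$ we have
\begin{equation}\label{eq:trace}
\tr P(Y_n)=n^{-1-k/2}\sum_{i_1,\dots,i_k\in[n]}\ \prod_{l=1}^kb_{n,a_l}(e_l)\,\xi_{a_l}(e_l).
\end{equation}
Here $e_l=(i_l,i_{l+1})$, unless the $l$-th letter is an adjoint, in which case $e_l=(i_{l+1},i_l)$. We view the variables $i_l$ as the vertices of a cycle with directed edges $e_l$.

Take the expectation of a product of $p$ copies of \eqref{eq:trace} and expand it into cumulants. The terms are indexed by the partitions $\pi$ of the $pk$ edges. Partitions with a singleton contribute zero. For any other $\pi$, glue the edges in each part together, respecting their directions. The resulting graph has $|\pi|$ edges. If it has $c(\pi)$ components, it has at most $|\pi|+c(\pi)$ vertices.

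Prescribe a shape for each part of $\pi$. This fixes the differences between all variables that have been glued to the same vertex, so it leaves at most $n^{|\pi|+c(\pi)}$ index tuples. Now sum over the shapes with Theorem~\ref{thm:cumulants}. The contribution of $\pi$ is
\begin{equation}\label{eq:pi}
O\big(n^{|\pi|+c(\pi)-p-pk/2+\theta pk}\big).
\end{equation}
We take $\theta=1/(8k)$.

\underline{Step 1: Expectations.}
Let $p=1$. The pair partitions add up to $\E\tr P(G_n)$. All other relevant partitions satisfy $|\pi|\le(k-1)/2$. By \eqref{eq:pi},
\[
\E\tr P(Y_n)-\E\tr P(G_n)=O(n^{-3/8}).
\]

\underline{Step 2: Fluctuations.}
Let $p=4$. Centering the four traces removes exactly those $\pi$ for which some cycle is not joined to another one. The remaining partitions satisfy $c(\pi)\le2$ and $|\pi|\le2k$. By \eqref{eq:pi},
\[
\E\big(\tr P(Y_n)-\E\tr P(Y_n)\big)^4=O(n^{-3/2}),
\]
and the Borel--Cantelli lemma finishes the proof.
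\end{proof}

\begin{lemma}\label{lem:limit}
If $f$ is regular, the ESDs of $W_n(f)$ and $W_n^\Gamma(f)$ converge almost surely, weakly and with all moments, to the same deterministic symmetric measure $\mu_f$.
\end{lemma}
\begin{proof}
Take all weights equal to one. Fix a pair partition of a single cycle and a shape for each pair. The resulting equations for the $i_l$ are either inconsistent or have $(1+o(1))n^V$ solutions, where $V\le k/2+1$ is the number of vertices after gluing. They never have more than $n^V$ solutions. By \eqref{eq:cov} and dominated convergence, $\E\tr W_n^\Gamma(f)^k$ converges.

The limit is zero for odd $k$ and at most $C^kk^{k/2}$ for even $k$, so Carleman's condition holds. Step 2 applies to $G_n$ as well. The method of moments and Theorem~\ref{thm:comparison}~i) now give the claim.
\end{proof}

\subsection{Comparison of Moments of Growing Order}

For a matrix $Z$ put $|Z|_p=(\tr|Z|^p)^{1/p}$ and $|Z|_\infty=\norm Z$. For a random matrix put $\norm Z_p=(\E\tr|Z|^p)^{1/p}$.

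We need one standard Gaussian estimate. Suppose that the entries of an $n\times n$ matrix $G$ form a centered real Gaussian vector whose covariance matrix has norm at most $s^2/n$. Anderson's inequality compares $G$ to a matrix with independent entries and gives
\begin{equation}\label{eq:gauss}
\Prob\big(\norm G>s(2+t)\big)\le e^{-nt^2/2},\qquad t\ge0 .
\end{equation}
By \eqref{eq:cov}, this applies to $G_{n,a}$ with $s=\norm{f_a}_A$. In particular, $\E\norm{G_{n,a}}^p\le C^p$ for $1\le p\le n$.

The following lemma plays the role of the trace inequality in \cite{BvH}.

\begin{lemma}\label{lem:holder}
Fix $v_1,\dots,v_w\in\Z^2$, and let $v$ run over the points such that all $v+v_j$ lie in $[n]^2$. For each $j$, let $E_j(v)$ be either the matrix unit at position $v+v_j$ or its transpose, the choice being independent of $v$. If $p_j\in[1,\infty]$ and $\sum_j1/p_j=1$, then for all $n\times n$ matrices $Z_1,\dots,Z_w$
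\[
\sum_v\big|\tr\big(E_1(v)Z_1\cdots E_w(v)Z_w\big)\big|\le n\prod_{j=1}^w|Z_j|_{p_j}.
\]
\end{lemma}
\begin{proof}
The trace equals $\frac1n\prod_jZ_j(e_j(v))$, where each coordinate of the position $e_j(v)$ is a coordinate of $v$ plus a constant. If the same coordinate of $v$ is used twice, then $e_j(v)$ stays on one diagonal and takes each value at most $n$ times. Otherwise $e_j$ is injective, and its range is covered by the $n$ cyclic diagonals.

The $\ell^p$-norm of a cyclic diagonal of $Z$ is at most $(\Tr|Z|^p)^{1/p}$. So in both cases the $\ell^p$-norm of $v\mapsto Z_j(e_j(v))$ is at most $n^{2/p}|Z_j|_p$. Apply H\"older's inequality.
\end{proof}

\begin{theorem}\label{thm:high}
In the setting of Theorem~\ref{thm:comparison}, let $P$ be self-adjoint, and let $k=k_n$ be even with $2\le k=O(\log^2n)$. Then for all large $n$
\[
1+\E\tr P(Y_n)^k\le2\big(1+\E\tr P(G_n)^k\big).
\]
\end{theorem}

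\begin{proof}
We follow the interpolation scheme of \cite{BvH}. Take $G_n$ independent of $Y_n$, and put
\[
Y(t)=\sqrt t\,Y_n+\sqrt{1-t}\,G_n,\qquad\phi(t)=\E\tr P(Y(t))^k .
\]
We prove $1+\phi(t)\le2(1+\phi(0))$ for all $t\in[0,1]$. Let $d\ge1$ be the degree of $P$. Constants $C$ may depend on $P$ and the observables.

\underline{Step 1: Cumulant expansion.}
Regard $\Psi=\tr P^k$ as a polynomial in the variables $\xi_\alpha=\xi_a(v)$, where $\alpha=(a,v)\in[r]\times[n]^2$. For every polynomial $Q$, the moment-cumulant formula gives the finite expansion
\[
\E\,\xi_\alpha Q(\xi)=\sum_{m\ge1}\frac1{m!}\sum_{\alpha_1,\dots,\alpha_m}\kappa(\xi_\alpha,\xi_{\alpha_1},\dots,\xi_{\alpha_m})\,\E\,\partial_{\alpha_1}\cdots\partial_{\alpha_m}Q(\xi).
\]
Differentiate $\phi$ and apply this expansion to $\xi$ and to $g$. The covariance terms cancel, and for $0<t<1$ we get
\begin{equation}\label{eq:derivative}
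\phi'(t)=\sum_{w=3}^{dk}\frac{t^{w/2-1}}{2(w-1)!}\sum_{\alpha_1,\dots,\alpha_w}\kappa(\xi_{\alpha_1},\dots,\xi_{\alpha_w})\,\E\,(\partial_{\alpha_1}\cdots\partial_{\alpha_w}\Psi)\big(\sqrt t\,\xi+\sqrt{1-t}\,g\big).
\end{equation}

\underline{Step 2: Summation over translates.}
Fix $a_1,\dots,a_w$ and a shape $(v_1,\dots,v_w)$, and let $\alpha_j=(a_j,v+v_j)$. The cumulant does not depend on $v$. Apply the product rule to $P^k$, and expand the differentiated factors into monomials. The derivative becomes a linear combination of expressions
\[
n^{-w/2}\,b(v)\,\tr\big(E_1(v)Z_1\cdots E_w(v)Z_w\big),
\]
whose coefficients have absolute sum at most $(Ck)^w$. Here $b(v)$ is a product of weights, so $|b(v)|\le1$. The $E_j(v)$ are as in Lemma~\ref{lem:holder}, after reordering the $v_j$. The $Z_j$ do not depend on $v$. If $m$ of the $k$ factors have been differentiated, the $Z_j$ are products that together contain $k-m$ copies of $P(Y(t))$ and at most $dm$ leftover letters $Y_a(t)$ or $Y_a(t)^\top$.

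Give each copy of $P(Y(t))$ the H\"older exponent $k$ and each leftover letter the exponent $dk$. The reciprocals add up to at most one, and we can make the sum equal to one by inserting an identity matrix. Put
\[
\Lambda=\max\big\{1,\ \sup_{t,a}\norm{Y_a(t)}_{dk}\big\}.
\]
Lemma~\ref{lem:holder} and H\"older's inequality give
\[
\E\sum_v\big|\tr\big(E_1(v)Z_1\cdots E_w(v)Z_w\big)\big|\le n\,\Lambda^{dm}\phi(t)^{1-m/k}\le n\,\Lambda^{dw}(1+\phi(t)).
\]
Insert this into \eqref{eq:derivative} and use Theorem~\ref{thm:cumulants} with $\theta=1/10$. We obtain
\begin{equation}\label{eq:gronwall}
|\phi'(t)|\le(1+\phi(t))\;n\sum_{w=3}^{dk}\Big(Ck\Lambda^d\,e^{K\log^2(dk)}\,n^{-2/5}\Big)^w .
\end{equation}

\underline{Step 3: Conclusion.}
We have $ke^{K\log^2(dk)}=n^{o(1)}$. If $\Lambda$ is bounded in $n$, then \eqref{eq:gronwall} gives $|\phi'|\le n^{-1/5+o(1)}(1+\phi)$, and integration proves the claim.

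If $d=1$, there are no leftover letters, so \eqref{eq:gronwall} holds with $1$ in place of $\Lambda$. This settles the linear case. Apply it to $z_a+z_a^*$ and $\mathrm i(z_a-z_a^*)$ with exponent $dk$. Together with $\E\norm{G_{n,a}}^{dk}\le C^{dk}$, this shows that $\Lambda$ is bounded in the general case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison} ii)]
Passing to $P^*P$, we may assume that $P$ is self-adjoint. Let $k=2\lceil\log^2n\rceil$. We first show
\begin{equation}\label{eq:gaussmoment}
\limsup_{n\to\infty}\big(\E\norm{P(G_n)}^k\big)^{1/k}\le\lambda .
\end{equation}
By assumption and \eqref{eq:gauss}, the event $\{\norm{P(G_n)}\le\lambda,\ \max_a\norm{G_{n,a}}\le C\}$ has probability at least $1/2$ for large $n$. By \eqref{eq:cov}, $G_n$ is a linear function of a standard Gaussian vector with Lipschitz constant $O(n^{-1/2})$.

Let $\eps\in(0,1)$. By Gaussian concentration, $G_n$ is within operator norm $\eps$ of a tuple in this event, except with probability $O(e^{-c\eps^2n})$ for some $c>0$. In that case $\norm{P(G_n)}\le\lambda+C\eps$. By the Cauchy--Schwarz inequality, the exceptional event contributes at most $C^ke^{-c\eps^2n/2}$ to the $k$-th moment. Since $k=o(n)$, this proves \eqref{eq:gaussmoment}.

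Next, $\norm{P(Y_n)}^k\le n\tr P(Y_n)^k$. By Theorem~\ref{thm:high}, Markov's inequality and the Borel--Cantelli lemma, almost surely for all large $n$
\[
\norm{P(Y_n)}^k\le2n^3\big(1+\E\norm{P(G_n)}^k\big).
\]
As $n^{3/k}\to1$, we get $\limsup_n\norm{P(Y_n)}\le\max\{1,\lambda\}$. Apply this to $LP$ for $L\in\N$ and let $L\to\infty$.
\end{proof}

\subsection{Identification of the Limits}

A \emph{real Ginibre matrix} is an $N\times N$ matrix with independent $\mathcal N(0,1/N)$ entries. We use two known results.
\begin{enumerate}
\item[(S1)] Independent real Ginibre matrices almost surely converge strongly to a free circular system. This is the theorem of Schultz \cite{Schultz}, applied to their symmetric and antisymmetric parts.
\item[(S2)] Independent GOE matrices, together with a strongly convergent family of deterministic matrices, almost surely converge strongly. The limit is a semicircular system that is free from the limit of the deterministic family \cite{FSW}.
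\end{enumerate}
Let $\Xi$ be a real Ginibre matrix and let $S$ be the $N\times N$ cyclic shift. Up to a factor, $\Xi$ is an off-diagonal block of a GOE matrix of size $2N$. Apply (S2) to the deterministic family formed by $I_2\otimes S$ and the $2\times2$ block matrix units. It follows that the ESD of every self-adjoint $*$-polynomial in $(\Xi,S)$ converges to a deterministic measure, and that its norm converges to the largest modulus of a point in the support.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\underline{Statement 1.}
For regular $f$ the convergence is Lemma~\ref{lem:limit}. Let $f,f'$ be arbitrary observables. By the Hoffman--Wielandt inequality, the squared $2$-Wasserstein distance between the ESDs of $W_n(f)$ and $W_n(f')$ is at most
\[
\tr W_n(f-f')^2\le\frac2{n^2}\sum_{v\in[n]^2}(f-f')^2(T^vx).
\]
By the pointwise ergodic theorem for $\Z^2$, the right-hand side converges almost surely to $2\,\E(f-f')^2$.

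Choose centered real trigonometric polynomials $f^{(m)}\to f$ in $L^2$. Then the measures $\mu_{f^{(m)}}$ form a Cauchy sequence in the Wasserstein distance, and the ESD of $W_n(f)$ converges almost surely to their limit $\mu_f$. For the Gaussian counterparts the corresponding upper bound has expectation $2\,\E(f-f')^2$, which gives convergence to $\mu_f$ in probability. If $f$ is white, then $W_n^\Gamma(f)$ is a GOE matrix, so $\mu_f$ is the semicircle distribution.

\underline{Statement 2.}
By Lemma~\ref{lem:limit} and \eqref{eq:gauss}, $\mu_f$ is symmetric and compactly supported. Let $\lambda_f$ be the maximum of its support. We claim that
\begin{equation}\label{eq:edge}
\Prob\big(\norm{W_n^\Gamma(f)}>\lambda_f+12\eps\big)\to0\qquad\text{for every }\eps>0 .
\end{equation}
Given this, Theorem~\ref{thm:comparison}~ii) yields $\limsup_n\norm{W_n(f)}\le\lambda_f$ almost surely. Statement 1 supplies eigenvalues near $\pm\lambda_f$, and statement 2 follows.

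By \eqref{eq:cov}, the field $\Gamma(f\circ T^v)$ has a continuous even spectral density. So it can be realized as a moving average $\psi*\zeta$ of i.i.d.\ standard Gaussian variables $(\zeta_v)_{v\in\Z^2}$, where $\hat\psi$ is the square root of that density. By Fej\'er's theorem there is a finitely supported real $\psi'$ with $\sup|\hat\psi-\hat\psi'|\le\eps$. Let $W_n'$ be the symmetrized matrix built from $\psi'*\zeta$. The covariance operator of $(\psi-\psi')*\zeta$ has norm at most $\eps^2$. Hence \eqref{eq:gauss} gives
\begin{equation}\label{eq:close}
\Prob\big(\norm{W_n^\Gamma(f)-W_n'}\le5\eps\big)\to1 .
\end{equation}

Let $\psi'$ be supported in $[-L,L]^2$ and put $N=n+2L$. Then $W_n'$ has the law of the upper left $n\times n$ corner of
\[
\sqrt{\frac N{2n}}\,\big(Z+Z^\top\big),\qquad Z=\sum_{i,j}\psi'(i,j)\,S^i\,\Xi\,S^{-j}.
\]
By the consequence of (S2) noted above and by interlacing, the ESD of $W_n'$ converges in probability to a measure $\mu'$. Moreover, $\norm{W_n'}\le\lambda'+\eps$ with probability tending to one, where $\lambda'$ is the largest modulus of a point in the support of $\mu'$.

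A positive proportion of the eigenvalues of $W_n'$ have modulus larger than $\lambda'-\eps$. By \eqref{eq:close} and Weyl's inequality, a positive proportion of those of $W_n^\Gamma(f)$ have modulus larger than $\lambda'-6\eps$. Thus $\lambda'\le\lambda_f+6\eps$. Using \eqref{eq:close} once more, we obtain \eqref{eq:edge}.

\underline{Statement 3.}
For a white family, the matrices $G_n(f_a)$ are independent real Ginibre matrices. By (S1), \eqref{eq:gauss} and Theorem~\ref{thm:comparison}, almost surely
\[
\tr P(Y_n)\to\tau(P(z))\qquad\text{and}\qquad\limsup_n\norm{P(Y_n)}\le\norm{P(z)}
\]
for all $P$ with coefficients in $\Q+\mathrm i\Q$. By approximation the same holds for all $P$. Finally, for every $m\in\N$,
\[
\liminf_n\norm{P(Y_n)}^{2m}\ge\lim_n\tr\big(P(Y_n)^*P(Y_n)\big)^m=\tau\big((P(z)^*P(z))^m\big).
\]
Since $\tau$ is faithful, the $2m$-th root of the right-hand side tends to $\norm{P(z)}$ as $m\to\infty$.
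\end{proof}

\end{document}
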